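# Cavity-Modified Nonequilibrium Fermi's Golden Rule Rate Coefficients from Cavity-Free Inputs: Beyond Nuclear-Photonic Separability

Claude

*Autonomous unpublished manuscript*

## Abstract

The nonequilibrium Fermi's golden rule (NE-FGR) describes photoinduced charge transfer that competes with nuclear relaxation. Its cavity-modified form has been obtained from cavity-free inputs under the assumption that nuclei and photons are uncoupled, which excludes vibrational strong coupling. In this paper, we remove that assumption. When the infrared-active coordinates are harmonic, with state-independent dipole derivatives, we derive a closed-form quantum-mechanical rate coefficient. It is exact in the nuclear-photonic and permanent-dipole couplings, for any number of electronic states and any multimode or lossy cavity. The only new molecular inputs are the cavity-free nuclear polarizability and dipole transients. For general anharmonic potentials and dipole surfaces, we show that the in-cavity linearized semiclassical rate equals an explicitly weighted average over cavity-free trajectories. We then show that exciting a finite fraction of an oriented ensemble produces a rate modification that remains finite as the number of molecules tends to infinity at fixed density. An error bound that is uniform in the number of molecules supports this conclusion. The Garg-Onuchic-Ambegaokar model with an infrared-active primary mode is solved as an example.

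## I. Introduction

Photoinduced charge transfer (CT) often begins before the nuclear degrees of freedom (DOF) have relaxed on the donor potential energy surface (PES). The nonequilibrium Fermi's golden rule (NE-FGR) accounts for this through a time-dependent rate coefficient, which approaches the equilibrium (E-FGR) rate constant as the nuclei relax [1,2]. Closed forms exist for harmonic PESs [1–3]. Anharmonic systems can be treated with the linearized semiclassical (LSC) approximation [3] or with instantaneous Marcus theory (IMT) [4].

An electromagnetic cavity can change CT rates, and it is useful to predict the change without repeating the molecular simulation for each cavity. Saller, Lai and Geva achieved this for E-FGR [5], and Khazaei and Geva for NE-FGR [6]. In Ref. 6, the golden rule correlation function is the product of its cavity-free counterpart and a photonic factor. That result assumes two electronic states, one lossless mode and no permanent dipoles. More fundamentally, it assumes that the nuclear and photonic DOF do not interact. This fails whenever the dipole moment depends on geometry, and in particular under vibrational strong coupling (VSC).

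Other studies have relaxed some of these assumptions. Semenov and Nitzan included permanent dipoles [7]. Ying and Nitzan extended their treatment to all temperatures and to lossy cavities, for equilibrium initial states, harmonic nuclei and geometry-independent dipoles [8]. Equilibrium CT under VSC has been analyzed using the polaritonic eigenstates of models with one high-frequency vibration per molecule [9,10]. Hidaka, Fukushima and Phuc treated geometry-dependent dipoles by explicit in-cavity simulation [11]. To our knowledge, no existing theory gives NE-FGR rates from cavity-free inputs when nuclei and photons interact.

In this paper, we provide such a theory. It has three parts:

1. A closed-form quantum-mechanical expression, Eq. (18), that holds at any strength of linear nuclear-photonic coupling. It contains the rate expressions of Refs. 6 and 8 as special cases.
2. An identity, Eq. (29), that gives the in-cavity LSC rate from cavity-free trajectories for general anharmonic PESs and dipole surfaces.
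3. A nonequilibrium cavity effect, Eq. (31), that survives in macroscopic samples. By comparison, the effect in Ref. 6 is inversely proportional to the cavity volume.

Sec. II develops the theory. Sec. III applies it to a photoexcited ensemble, and Sec. IV to the Garg-Onuchic-Ambegaokar (GOA) model [12]. Sec. V summarizes the results and their limitations. All results are analytical, and we set $\hbar=1$.

## II. Theory

### A. Preliminary considerations

We start from the dipole-gauge Hamiltonian, including the dipole self-energy:

$$
\hat H=\sum_j \hat H^n_j|j\rangle\langle j|+\sum_{j\ne k}\Gamma_{jk}|j\rangle\langle k|
+\frac12\sum_a\left[\hat p_a^2+(\omega_a\hat q_a-\lambda_a\cdot\hat\mu)^2\right]. \tag{1}
$$

Here, $\hat H^n_j$ is the cavity-free nuclear Hamiltonian of diabatic state $j$, and $\lambda_a$ is the coupling vector of a cavity mode with frequency $\omega_a>0$. The dipole operator has diagonal elements $\hat\mu_j$ and off-diagonal elements $\mu_{jk}$. We take $\Gamma_{jk}$ and $\mu_{jk}$ to be real and symmetric in $j,k$.

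The cavity will enter only through the matrices

$$
K(t)=\sum_a\lambda_a\lambda_a^T\cos\omega_at,\qquad \Lambda=K(0),\qquad
\kappa(s)=\sum_a\frac{s^2\,\lambda_a\lambda_a^T}{s^2+\omega_a^2}, \tag{2}
$$

where $s$ is a Laplace variable. We use finitely many modes in the derivations and reach continuous spectra by the usual limit. For example, a single resonance with frequency $\omega_p$, Ohmic loss rate $\gamma_p$ and volume $\mathcal V$ corresponds to

$$
\kappa(s)=\frac{1}{\epsilon_0\mathcal V}\,\frac{s(s+\gamma_p)}{s^2+\gamma_ps+\omega_p^2}. \tag{3}
$$

NE-FGR is of second order in $\Gamma_{jk}$ and $\mu_{jk}$. We treat all other couplings exactly. At this order, the part of Eq. (1) that is quadratic in the $\mu_{jk}$ can act only once, so it cannot change the populations of a system prepared in a definite electronic state. The relevant diagonal and off-diagonal blocks are therefore

$$
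\begin{aligned}
\hat H_j&=\hat H_j^n+\frac12\sum_a\left[\hat p_a^2+(\omega_a\hat q_a-\lambda_a\cdot\hat\mu_j)^2\right],\\
\hat V_{jk}&=\Gamma_{jk}-\tfrac12\,\mu_{jk}\cdot(\hat E_j+\hat E_k),
\end{aligned}\tag{4}
$$

where $\hat E_j=\sum_a\lambda_a(\omega_a\hat q_a-\lambda_a\cdot\hat\mu_j)$ is the electric field in state $j$.

Impulsive excitation from the ground state $G$ leaves the nuclei and photons in the state $\hat\rho_G\propto e^{-\beta\hat H_G}$, in which they are generally correlated. The rate coefficient is [1,6]

$$
\begin{aligned}
k_{j\to k}(t)&=2\,\mathrm{Re}\int_0^t d\tau\,C_{jk}(t,\tau),\\
C_{jk}(t,\tau)&=\mathrm{Tr}\left[e^{-i\hat H_jt}\hat\rho_Ge^{i\hat H_jt}\,\hat V_{jk}e^{-i\hat H_k\tau}\hat V_{jk}e^{i\hat H_j\tau}\right].
\end{aligned}\tag{5}
$$

Setting all $\lambda_a=0$ gives the cavity-free correlation function $C^n_{jk}(t,\tau)$ and rate coefficient $k^m_{j\to k}(t)$. Each pair of states can be treated separately, so we fix $j,k$ and write $\Gamma=\Gamma_{jk}$.

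### B. Cavity-modified NE-FGR rates in the presence of nuclear-photonic coupling

We first consider molecular systems with constant $\Gamma$ and $\mu_{jk}$, and with

$$
\hat H_j^n=\hat h_j+\tfrac12\hat P^2+\tfrac12\hat R^T\Omega^2\hat R+f_j\cdot\hat R,
\qquad \hat\mu_j=\mu_j^0+Z\hat R. \tag{6}
$$

Here, $\hat R$ comprises the infrared-active vibrations and any harmonic bath that damps them. The matrix $\Omega^2$ is positive definite, and $Z$ contains the dipole derivatives. The operators $\hat h_j$ act on all remaining nuclear DOF and are arbitrary. Thus, for $Z=0$, Eq. (6) places no restriction on the PESs.

Two kinds of cavity-free input will be needed besides $C^n_{jk}$. The first is the nuclear polarizability $\alpha(s)$, whose absorptive part gives the infrared spectrum. The second is the dipole transient $m_{jl}(t)$. This is the change in the mean dipole, including the initial jump, when a molecule equilibrated in state $l$ is switched to state $j$ at $t=0$. For Eq. (6),

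$$
\begin{aligned}
\alpha(s)&=Z(s^2+\Omega^2)^{-1}Z^T,\\
d_{jl}(s)&\equiv s\int_0^\infty dt\,e^{-st}m_{jl}(t)=\mu_j^0-\mu_l^0-Z(s^2+\Omega^2)^{-1}(f_j-f_l).
\end{aligned}\tag{7}
$$

Since $d_{jk}=d_{jG}-d_{kG}$, one transient per excited state suffices.

**Response functions.** Let $\hat H_c$ be the harmonic nuclear-photonic part of $\hat H_j$ at $f_j=0$ and $\mu_j^0=0$. With $\hat{\mathcal E}=\sum_a\lambda_a(\omega_a\hat q_a-\lambda_a\cdot Z\hat R)$, we have

$$
\hat H_j=\hat h_j+\hat H_c+\hat B_j+\tfrac12\mu_j^{0T}\Lambda\mu_j^0,
\qquad \hat B_j=f_j\cdot\hat R-\mu_j^0\cdot\hat{\mathcal E}. \tag{8}
$$

To any observable $\hat x=f\cdot\hat R-b\cdot\hat{\mathcal E}$ we assign the vector $d_x(s)=b-Z(s^2+\Omega^2)^{-1}f$. Under the Hamiltonian $\hat H_c+r(t)\hat x$, the Laplace-transformed mean displacements obey

$$
(s^2+\omega_a^2)q_a=\omega_a\lambda_a\cdot(ZR+br),\qquad (s^2+\Omega^2)R=Z^TE-fr, \tag{9}
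$$

where $E=\mathcal E-\Lambda br$. The first equation gives $E=-\kappa(ZR+br)$, and the second gives $ZR+br=\alpha E+d_xr$. Hence

$$
E=-Wd_x\,r,\qquad W(s)=[1+\kappa(s)\alpha(s)]^{-1}\kappa(s). \tag{10}
$$

The inverse exists for $s>0$ because $\kappa$ and $\alpha$ are positive semidefinite there. The matrix $W$ is the cavity response screened by the molecular polarizability, which is familiar from linear polariton spectroscopy [13].

A second observable $\hat x'$, with coefficients $f'$ and $b'$, acquires the mean value $f'\cdot R-b'\cdot(E+\Lambda br)\equiv-\chi_{x'x}r$. Substituting Eqs. (9) and (10) yields

$$
\chi_{x'x}(s)=f'^T(s^2+\Omega^2)^{-1}f+b'^T\Lambda b-d_{x'}^T(s)W(s)d_x(s). \tag{11}
$$

The first term is the cavity-free response, and the second is a real constant. The cavity therefore changes the spectral density $J_{x'x}(\omega)=\mathrm{Im}\,\chi_{x'x}(-i\omega+0^+)$ by

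$$
\Delta J_{x'x}(\omega)=-\,\mathrm{Im}\left[d_{x'}^TWd_x\right]_{s=-i\omega+0^+}. \tag{12}
$$

No complex conjugation is involved in Eq. (12). We need it for three observables:

$$
\begin{aligned}
\hat u&=\hat B_j-\hat B_k, & d_u&=d_{jk},\\
\hat w&=\hat B_j-\hat B_G, & d_w&=d_{jG},\\
\hat v&=-\mu_{jk}\cdot\hat{\mathcal E}, & d_v&=\mu_{jk}.
\end{aligned}\tag{13}
$$

They describe the energy gap, the initial displacement and the electronic coupling, respectively. Any spectral density involving $\hat v$ has no cavity-free part.

**Correlation function.** The DOF governed by $\hat h_j$ contribute the same factor to $C_{jk}$ and $C^n_{jk}$, so we need only evaluate the harmonic factor.

Let $\hat Q_m$ and $\nu_m$ be the normal modes and frequencies of $\hat H_c$. Writing $\hat x=\sum_mx_m\hat Q_m$, we have $\chi_{xx'}=\sum_mx_mx'_m/(s^2+\nu_m^2)$ and $J_{xx'}=(\pi/2)\sum_m(x_mx_m'/\nu_m)\delta(\omega-\nu_m)$. Relative to equilibrium in state $j$, $\hat\rho_G$ is a thermal state with each $Q_m$ displaced by $w_m/\nu_m^2$. Under $\hat H_j$, its fluctuations are stationary and Gaussian, and only its mean displacement $\bar x(t)$ evolves:

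$$
\begin{aligned}
c_{xx'}(\tau)&\equiv\langle\delta\hat x(\tau)\delta\hat x'(0)\rangle
=\frac1\pi\int_0^\infty d\omega\,J_{xx'}\left[\coth\frac{\beta\omega}2\cos\omega\tau-i\sin\omega\tau\right],\\
\bar x(t)&=\frac2\pi\int_0^\infty d\omega\,\frac{J_{xw}}{\omega}\cos\omega t.
\end{aligned}\tag{14}
$$

Minimizing over the $q_a$ makes every photonic potential term in Eq. (4) vanish. Consequently, the minimum energy $V_j^{\min}$ of each harmonic surface has its cavity-free value. At the minimum of surface $j$, we also have $E_j=0$ and $E_k=\Lambda(\mu_j^0-\mu_k^0)$. Using $W(0)=0$ in Eq. (11), the mean coupling and the mean harmonic part of the gap $\hat U=\hat H_j-\hat H_k$ are

$$
\begin{aligned}
\langle V(t)\rangle&=\Gamma-\tfrac12\chi_{vu}(0)+\bar v(t),\\
\langle U(t)\rangle&=V_j^{\min}-V_k^{\min}-\tfrac12\chi_{uu}(0)+\bar u(t).
\end{aligned}\tag{15}
$$

In the Heisenberg picture of $\hat H_j$, Eq. (5) is the time-ordered average $\langle\mathcal T\,\hat V(t)\exp[i\int_{t-\tau}^t\hat U\,dt']\hat V(t-\tau)\rangle$. As in the cavity-free theory with linear non-Condon coupling [2,3], it can be evaluated exactly. Wick's theorem gives

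$$
\left\{[\langle V(t)\rangle+I(\tau)][\langle V(t-\tau)\rangle+I(\tau)]+c_{vv}(\tau)\right\}
\exp\left[i\int_{t-\tau}^t\langle U(t')\rangle dt'-g(\tau)\right], \tag{16}
$$

where $I(\tau)=i\int_0^\tau c_{vu}(t')dt'$ and $g(\tau)=\int_0^\tau dt'\int_0^{t'}dt''c_{uu}(t'')$. Since $\chi(0)=(2/\pi)\int_0^\infty d\omega\,J/\omega$, integration of Eq. (14) gives

$$
\begin{aligned}
I(\tau)&=\tfrac12\chi_{vu}(0)-\frac1\pi\int_0^\infty d\omega\frac{J_{vu}}{\omega}\left[\cos\omega\tau-i\coth\frac{\beta\omega}2\sin\omega\tau\right],\\
g(\tau)&=-\tfrac i2\chi_{uu}(0)\tau+\frac1\pi\int_0^\infty d\omega\frac{J_{uu}}{\omega^2}\left[\coth\frac{\beta\omega}2(1-\cos\omega\tau)+i\sin\omega\tau\right].
\end{aligned}\tag{17}
$$

The $\chi(0)$ terms cancel those in Eq. (15). Apart from the cavity-independent term $i(V_j^{\min}-V_k^{\min})\tau$, the exponent in Eq. (16) is then linear in the spectral densities. Dividing by the cavity-free expression thus replaces each $J$ by $\Delta J$, which gives our first main result:

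$$
\boxed{
\begin{aligned}
k_{j\to k}(t)&=2\,\mathrm{Re}\int_0^td\tau\;C^p(t,\tau)\,C^n_{jk}(t,\tau),\\
C^p(t,\tau)&=\frac{\tilde\Gamma(t,\tau)\tilde\Gamma(t-\tau,\tau)+c_{vv}(\tau)}{\Gamma^2}
\exp\left[-\Phi(\tau)+i\int_{t-\tau}^t\Delta U(t')dt'\right].
\end{aligned}}\tag{18}
$$

Here, $c_{vv}$ is given by Eq. (14) with $J_{vv}=\Delta J_{vv}$, and

$$
\begin{aligned}
\Phi(\tau)&=\frac1\pi\int_0^\infty d\omega\frac{\Delta J_{uu}}{\omega^2}\left[\coth\frac{\beta\omega}2(1-\cos\omega\tau)+i\sin\omega\tau\right],\\
\tilde\Gamma(t,\tau)&=\Gamma+\Delta V(t)-\frac1\pi\int_0^\infty d\omega\frac{\Delta J_{vu}}{\omega}\left[\cos\omega\tau-i\coth\frac{\beta\omega}2\sin\omega\tau\right].
\end{aligned}\tag{19}
$$

The functions $\Delta U$ and $\Delta V$ are the cavity-induced changes in $\bar u$ and $\bar v$. By Eq. (14), the Laplace transform of $\bar x$ is $[\chi_{xw}(0)-\chi_{xw}(s)]/s$, so

$$
\mathcal L[\Delta U]=\frac{d_{jk}^TWd_{jG}}{s},\qquad
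\mathcal L[\Delta V]=\frac{\mu_{jk}^TWd_{jG}}{s}. \tag{20}
$$

They represent the effect of the mean field, with transform $-Wd_{jG}/s$, that the photoexcitation launches.

The polaritonic normal modes no longer appear. *Even at ultrastrong nuclear-photonic coupling, the molecule enters only through the cavity-free quantities* $C^n_{jk}$, $\alpha$, $d_{jG}$, $d_{kG}$, $\Gamma$ *and* $\mu_{jk}$. These are properties of the whole molecular system, so the partition in Eq. (6) need not be constructed explicitly.

### C. Asymptotic behavior and cavity-modified instantaneous Marcus theory

Consider first one lossless mode, with $Z=0$ and $\mu_j^0=0$ in all states. Only $\Delta J_{vv}=(\pi G^2/2\omega_p)\delta(\omega-\omega_p)$ survives, where $G=\omega_p\lambda_p\cdot\mu_{jk}$. Equation (18) then reduces to the result of Khazaei and Geva [6]:

$$
C^p=1+\frac{G^2}{2\omega_p\Gamma^2}\,\frac{\cosh(\beta\omega_p/2-i\omega_p\tau)}{\sinh(\beta\omega_p/2)}. \tag{21}
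$$

Next, keep $Z=0$, restore the permanent dipoles, and take harmonic nuclei and an equilibrium initial state, so that $d_w=0$. Equation (18) then reproduces the correlation function of Ying and Nitzan [Eqs. (10) and (11) of Ref. 8], including its extension to a lossy cavity.

For general $Z$, setting $s=0$ in Eq. (11) gives a sum rule for the cavity contribution to the reorganization energy:

$$
E_r^p\equiv\frac1\pi\int_0^\infty d\omega\frac{\Delta J_{uu}}\omega=\tfrac12(\mu_j^0-\mu_k^0)^T\Lambda(\mu_j^0-\mu_k^0). \tag{22}
$$

In the high-temperature and short-$\tau$ limit, $\Phi\approx E_r^p(k_BT\tau^2+i\tau)$ and $\int_{t-\tau}^t\Delta U\,dt'\approx\tau\Delta U(t)$. For $\mu_{jk}=0$, the long-time IMT approximation [4,6] therefore becomes

$$
\begin{gathered}
k^{\rm IMT}_{j\to k}(t)=\Gamma^2\sqrt{\frac{2\pi}{\sigma_t^2}}\exp\left[-\frac{\langle U\rangle_t^2}{2\sigma_t^2}\right],\\
\langle U\rangle_t=\langle U\rangle_t^m-E_r^p+\Delta U(t),\qquad
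\sigma_t^2=(\sigma_t^m)^2+2k_BTE_r^p.
\end{gathered}\tag{23}
$$

Here, $\langle U\rangle^m_t$ and $(\sigma^m_t)^2$ are the cavity-free mean and variance of the gap.

Since $E_r^p$ is independent of $Z$, nuclear-photonic coupling does not affect the classical equilibrium Marcus rate. This agrees with the known invariance of classical free-energy surfaces under VSC [14]. The coupling does affect the nonequilibrium rate, through $\Delta U(t)$.

### D. Anharmonic infrared-active modes and general dipole surfaces

We now drop Eq. (6) and let $R$ denote all mass-weighted nuclear coordinates. The PESs $V_j(R)$ are arbitrary smooth confining potentials. The functions $\Gamma(R)$, $\mu_j(R)$ and $\mu_{jk}(R)$ are smooth and bounded, with bounded gradients, and may differ arbitrarily between states.

For such systems, even the cavity-free rate is normally evaluated semiclassically. Our target is therefore the following explicit in-cavity LSC calculation [3,15], with classical nuclei coupled to a Langevin thermostat of friction $\gamma>0$:

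1. Sample the nuclei from the Boltzmann distribution on $V_G$, and the photons from the thermal Wigner distribution of $\hat H_G$ at that geometry. The photonic partition function is independent of $R$, so it does not alter the nuclear distribution.
2. Propagate with $H_j$ until $t_0=t-\tau$, and with $(H_j+H_k)/2$ from $t_0$ to $t$.
3. Average the couplings at $t_0$ and $t$ together with the phase accumulated between those times.

We retain the exact photonic Wigner transform of the product $\hat V_{jk}\hat\rho$ at $t_0$, which is $V_{jk}\rho+(i/2)\sum_a\partial_{q_a}V_{jk}\,\partial_{p_a}\rho$. After integration by parts, the second term becomes a derivative with respect to a kick $p_a\to p_a+\varepsilon\,\omega_a\lambda_a\cdot\mu_{jk}$ applied at $t_0$. Thus,

$$
C^{\rm LSC}_{jk}(t,\tau)=\left\langle\left[V_{jk}(t_0)+\frac i2\partial_\varepsilon\right]V_{jk}(t)\,
e^{i\int_{t_0}^t(H_j-H_k)dt'}\right\rangle_{\varepsilon=0}. \tag{24}
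$$

**Eliminating the photons.** Let $\bar V$ and $\bar\mu$ equal $V_j$ and $\mu_j$ before $t_0$, and the averages over $j$ and $k$ afterwards. The variables $\tilde q_a=\omega_aq_a-\lambda_a\cdot\bar\mu$ obey $d\tilde q_a=\omega_ap_a\,dt'-\lambda_a\cdot d\bar\mu$ and $dp_a=-\omega_a\tilde q_a\,dt'$. Solving these linear equations gives the field $E=\sum_a\lambda_a\tilde q_a$:

$$
E(t')=\Xi(t')z-\int_{[0,t']}K(t'-t'')\,d\bar\mu(t'')
-\varepsilon\,\mathbf 1_{t'>t_0}\dot K(t'-t_0)\,\mu_{jk}(R_{t_0}). \tag{25}
$$

The integral includes the jump from $\mu_G$ to $\mu_j$ at time zero and the jump at $t_0$. The free field is

$$
\Xi(t')z=\sum_a\lambda_a\sqrt{\frac{\omega_a}2\coth\frac{\beta\omega_a}2}\,\left(z_{a1}\cos\omega_at'+z_{a2}\sin\omega_at'\right),
$$

where the components of $z$ are independent standard normal variables. They are also independent of the nuclear initial conditions.

Write $\Delta\mu=\mu_j(R)-\mu_k(R)$. From just after the switch at $t_0$ onward, Eq. (4) gives $H_j-H_k=V_j-V_k-\Delta\mu\cdot E$ and $V_{jk}=\Gamma-\mu_{jk}\cdot E$. The averaged photonic potential is $\frac12\sum_a\tilde q_a^2+\frac18\Delta\mu^T\Lambda\Delta\mu$. The nuclei therefore obey $dR=P\,dt'$ and

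$$
\begin{aligned}
dP&=(-\nabla\bar V-\gamma P+F)\,dt'+\zeta\,d\xi,\\
F&=(\nabla\bar\mu)^TE-\tfrac18\mathbf 1_{t'>t_0}\nabla(\Delta\mu^T\Lambda\Delta\mu),
\end{aligned}\tag{26}
$$

where $\xi$ is a standard Wiener process and $\zeta^2=2\gamma k_BT$. The cavity-free dynamics corresponds to $F=0$.

**Reweighting.** We use Girsanov's theorem [16], which underlies path reweighting in molecular dynamics [17]. It applies when the added force $F$ is bounded and depends only on the past of the trajectory. Averages over Eq. (26) then equal averages over the $F=0$ dynamics with the weight $\exp[\zeta^{-1}\int F\cdot d\xi-(2\zeta^2)^{-1}\int|F|^2dt']$.

At fixed $z$ and $\varepsilon$, our $F$ depends only on the past. Integrating Eq. (25) by parts shows that it is bounded on $[0,t]$. The theorem therefore applies. The product of the weight and the cavity part of the phase is $e^S$, with

$$
S=\frac1\zeta\int_0^tF\cdot d\xi-\frac1{2\zeta^2}\int_0^t|F|^2dt'-i\int_{t_0}^t\Delta\mu\cdot E\,dt'. \tag{27}
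$$

A cavity-free trajectory does not depend on $z$. Along it, $F=F_0+Yz$ with $Y=(\nabla\bar\mu)^T\Xi$, so $S$ is exactly quadratic in $z$, however anharmonic the molecule is. Let $S_0$ be its value at $z=0$, and define

$$
\begin{aligned}
\Sigma&=\left[1+\zeta^{-2}\int_0^tY^TY\,dt'\right]^{-1},\\
\ell&=\zeta^{-1}\int_0^tY^Td\xi-\zeta^{-2}\int_0^tY^TF_0\,dt'-i\int_{t_0}^t\Xi^T\Delta\mu\,dt',\\
\mathcal N&=\sqrt{\det\Sigma}\;\exp\left(S_0+\tfrac12\ell^T\Sigma\ell\right).
\end{aligned}\tag{28}
$$

Then $S-\frac12z^Tz=S_0+\ell^Tz-\frac12z^T\Sigma^{-1}z$, with $\Sigma$ positive definite. The Gaussian integral over $z$ has normalization $\mathcal N$, mean $\Sigma\ell$ and covariance $\Sigma$.

This integral may be performed before the trajectory average, because $|e^S|$ has unit mean at every $z$ and the couplings grow at most linearly in $z$. Differentiation in $\varepsilon$ may also be exchanged with the averages. Under the in-cavity dynamics, it inserts only bounded terms and a stochastic integral with a bounded integrand.

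The coupling $V_{jk}(t')$ is affine in $z$, with gradient $a(t')=-\Xi^T(t')\mu_{jk}(R_{t'})$. Denoting its value at $z=\Sigma\ell$ by $\tilde V(t')$, we obtain our second main result:

$$
\boxed{
\begin{aligned}
C^{\rm LSC}_{jk}(t,\tau)=\Big\langle e^{i\int_{t_0}^t(V_j-V_k)dt'}\Big\{&\mathcal N\left[\tilde V(t)\tilde V(t_0)+a(t)^T\Sigma\,a(t_0)\right]\\
&+\tfrac i2\,\partial_\varepsilon\left[\mathcal N\tilde V(t)\right]\Big\}_{\varepsilon=0}\Big\rangle_{\text{cavity-free}}.
\end{aligned}}\tag{29}
$$

Equation (29) equals Eq. (24) at every coupling strength. It uses the trajectories of the cavity-free LSC calculation, along which one records the dipoles, their gradients and the thermostat noise. *The same trajectories serve for every cavity.*

As a check, take $\Gamma$ and all dipoles to be constant, so that $F=0$ and $\Sigma=1$. Equations (25) and (28) then give:

- $\mathcal N=\exp[-\Phi(\tau)+i\int_{t_0}^t\Delta U\,dt']$;
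- $\tilde V(t)=\tilde\Gamma(t,\tau)$;
- $\tilde V(t_0)+\frac i2\partial_\varepsilon\ln\mathcal N=\tilde\Gamma(t_0,\tau)$;
- $a(t)^Ta(t_0)+\frac i2\partial_\varepsilon\tilde V(t)=c_{vv}(\tau)$.

The expression in braces is then $\Gamma^2C^p$, in agreement with the independent quantum-mechanical derivation of Eq. (18).

Reweighting has a statistical cost. Its usual measure is the relative entropy of the two path ensembles, which here is $\mathcal D=\int_0^t\langle|F|^2\rangle dt'/4\gamma k_BT$, averaged inside the cavity. The required sample size typically scales as $e^{\mathcal D}$ [18], although integrating out $z$ can only reduce the variance. For one mode in classical equilibrium, $\mathcal D=\Omega_R^2t/4\gamma$, where $\Omega_R^2=\langle|\nabla(\lambda_p\cdot\mu)|^2\rangle$. We therefore expect Eq. (29) to be practical when $\Omega_R^2t$ is not much larger than $\gamma$. Equation (18) has no such limitation.

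## III. Cavity-modified rates in a macroscopic photoexcited ensemble

Consider $N$ identical molecules of the form in Eq. (6), each with its own nuclear environment and with no direct intermolecular interactions. Each has ground, donor and acceptor states $G$, $D$ and $A$, of which only $D$ and $A$ are coupled.

The cavity couples to the scalar $\hat\mu=\sum_ne_n\hat\mu^{(n)}$. The real weights $e_n$ account for position and orientation, with $\sum_ne_n^2=N$ and $|e_n|\le e_{\max}$. At fixed density, $\kappa=\kappa_0/N$ with $\kappa_0$ independent of $N$.

A pulse promotes a set $\mathcal S$ of molecules to $D$, and we follow CT in molecule $1\in\mathcal S$. Sec. II B applies with $j$ and $k$ labeling configurations of the whole ensemble. In terms of single-molecule inputs, the total polarizability is $N\alpha$, and

$$
\begin{gathered}
W=\frac{W_0}N,\qquad W_0=\frac{\kappa_0}{1+\kappa_0\alpha},\qquad \varphi=\frac1N\sum_{n\in\mathcal S}e_n,\\
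d_u=e_1d_{DA},\qquad d_v=e_1\mu_{DA},\qquad d_w=N\varphi\,d_{DG}.
\end{gathered}\tag{30}
$$

By Eq. (12), $\Delta J_{uu}$, $\Delta J_{vu}$ and $\Delta J_{vv}$ are exactly proportional to $1/N$. In Eq. (20), however, this factor cancels against the factor $N$ in $d_w$. On any bounded time interval, we thus have

$$
\boxed{
\begin{gathered}
C^p(t,\tau)=\left[1+\frac{\Delta V(t)}\Gamma\right]\left[1+\frac{\Delta V(t-\tau)}\Gamma\right]e^{i\int_{t-\tau}^t\Delta U\,dt'}+O(1/N),\\
\mathcal L[\Delta U]=e_1\varphi\,\frac{d_{DA}W_0d_{DG}}s,\qquad
\mathcal L[\Delta V]=e_1\varphi\,\frac{\mu_{DA}W_0d_{DG}}s.
\end{gathered}}\tag{31}
$$

**An error bound uniform in $N$.** The total electronic coupling has a norm of order $N\Gamma$, so we must check that second-order perturbation theory remains valid as $N\to\infty$. We do so for $\mu_{DA}=0$, by adapting the commutator counting used for mean-field limits [19].

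At $\Gamma=0$, the modes $Q_m$ are displaced by a sum of single-molecule terms. The minimum energy has its cavity-free value and is therefore also a sum of single-molecule terms. A polaron transformation thus turns the $\Gamma=0$ Hamiltonian into that of independent molecules and free oscillators.

The same transformation multiplies $\hat\sigma_n=|A_n\rangle\langle D_n|$ by an operator that displaces each $Q_m$ by $u_m^{(n)}/\nu_m^2$, up to an overall sign. Here, $\hat u^{(n)}$ is the gap observable of molecule $n$. Displacement operators commute up to a phase. In the interaction picture, exchanging $\hat\sigma_n(t')$ or its adjoint with $\hat\sigma_{n'}(t'')$ or its adjoint, for $n\ne n'$, produces a factor $e^{\pm i\theta_{nn'}}$, with

$$
\theta_{nn'}=\sum_m\frac{u_m^{(n)}u_m^{(n')}}{\nu_m^3}\sin\nu_m(t'-t'')
=\frac{e_ne_{n'}}N\,\vartheta(t'-t''),\qquad
\mathcal L[\vartheta]=\frac{d_{DA}^2W_0}{s^2}. \tag{32}
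$$

The second equality follows from Eq. (11), whose cavity-free term vanishes for different molecules. The odd function $\vartheta$ is independent of $N$. Define $\theta_*=e_{\max}^2\max_{0\le t'\le t}|\vartheta(t')|$.

Now expand the projector $|A_1\rangle\langle A_1|$ in nested commutators with $\hat H_I(t')=\Gamma\sum_n[\hat\sigma_n(t')+\hat\sigma_n^\dagger(t')]$, keeping the exact remainder at fourth order. Each nested commutator is a sum of products of $\hat\sigma$ operators, and each product has norm at most one. The first commutator has total absolute coefficient $2|\Gamma|$.

A product of $p$ factors involves at most $p$ molecules. Its commutator with $\hat H_I$ has two kinds of contribution:

- Molecules already in the product contribute a total absolute coefficient of at most $4p|\Gamma|$.
- There are at most $2N$ other operators in $\hat H_I$. By Eq. (32), each contributes at most $p|\Gamma|\theta_*/N$.

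The total coefficient therefore grows by at most a factor $p|\Gamma|(4+2\theta_*)$. The fourfold commutator has norm at most $12\Gamma^4(4+2\theta_*)^3$, and its time-ordered integration region has volume $t^4/24$.

Odd orders have zero expectation value, because they change the parity of the number of acceptor molecules. The second-order term is the integrated NE-FGR rate. The exact acceptor population of molecule 1 thus satisfies, for every $N$,

$$
\left|P_A(t)-\int_0^tk_{D\to A}(t')\,dt'\right|\le\tfrac12(4+2\theta_*)^3(\Gamma t)^4. \tag{33}
$$

This bound is conservative, but it suffices for our purpose. Any cavity effect that Eq. (31) predicts for the yield at time $t$ is of order $\Gamma^2$. It is therefore also present in the exact dynamics once $|\Gamma|$ is below a threshold that does not depend on $N$.

**Example.** Take one lossless mode, $Z=0$, $\mu_{DA}=0$ and $e_n=1$, so that $\varphi$ is the excited fraction. Then

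$$
\Delta U(t)=U_0\cos\omega_pt,\qquad
U_0=\frac{\varphi N}{\epsilon_0\mathcal V}(\mu_D^0-\mu_A^0)(\mu_D^0-\mu_G^0). \tag{34}
$$

As $N\to\infty$, $C^p\to\exp\{i(U_0/\omega_p)[\sin\omega_pt-\sin\omega_p(t-\tau)]\}$. Expanding in Bessel functions $\mathcal J_l$, its average over one period in $t$ is $\sum_l\mathcal J_l^2(U_0/\omega_p)e^{il\omega_p\tau}$. Once the nuclei have relaxed, the period-averaged rate is therefore

$$
\bar k_{D\to A}=\sum_{l=-\infty}^\infty\mathcal J_l^2(U_0/\omega_p)\,k^{m,eq}_{D\to A}(l\omega_p), \tag{35}
$$

where $k^{m,eq}_{D\to A}(l\omega_p)$ is the cavity-free E-FGR rate constant with the donor raised by $l\omega_p$. This has the Tien-Gordon form of photon-assisted tunneling [20], with the field supplied by the sample itself.

These results lead to the following observations:

- **The effect requires a nonequilibrium initial state and net polar order.** It disappears for $d_w=0$, and $\varphi\to0$ in an isotropic sample. Orientation also matters in earlier theories of collective thermal rates based on a cavity-mediated effective interaction [21]. The present mechanism is dynamical, since the minimum energies are independent of the cavity.
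- **It can be appreciable.** Illustrative values of $N/\mathcal V=10^{26}\ {\rm m^{-3}}$, $\varphi=0.1$, $|\mu_D^0-\mu_G^0|=10$ D and $|\mu_D^0-\mu_A^0|=20$ D give $|U_0|\approx16$ meV. For an activated symmetric reaction in a slow field at 300 K, Eq. (23) gives a rate modulation of about $e^{\pm\beta U_0/2}\approx e^{\pm0.3}$, at any cavity volume.
- **It describes the early stage of the reaction.** With losses, the effect decays with the polariton lifetimes set by the poles of $W_0$. The field generated by the CT products is of higher order in $\Gamma$ and would have to be included at large conversion.

## IV. Cavity-modified rates for the GOA model with an infrared-active primary mode

In the GOA model [12], a primary mode $y$ of frequency $\Omega$ is damped by a harmonic bath. As in Ref. 6, we place the $D$, $A$ and $G$ minima at $-y_0$, $y_0$ and $-y_0-y_s$. The donor minimum lies $\omega_{DA}$ above the acceptor minimum, and the reorganization energy is $E_r=2\Omega^2y_0^2$.

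We assign the dipole $Zy$ to every state and set $\mu_{DA}=0$. The cavity then acts only through nuclear-photonic coupling, so Eq. (21) would predict no effect. We use the ensemble of Sec. III with $e_n=1$, and the cavity of Eq. (3).

Define

$$
\chi_0(s)=\frac1{s^2+s\eta(s)+\Omega^2},\qquad
\chi_1(s)=\left[\frac1{\chi_0(s)}+\frac{\Omega_R^2\,s(s+\gamma_p)}{s^2+\gamma_ps+\omega_p^2}\right]^{-1}. \tag{36}
$$

Here, $\eta(s)$ is the Laplace-transformed friction kernel and $\Omega_R=|Z|\sqrt{N/\epsilon_0\mathcal V}$ is the collective Rabi splitting. In $\chi_1$, the cavity acts as additional memory friction, as it does in theories of adiabatic reactions under VSC [22].

The cavity-free inputs are $\alpha=Z^2\chi_0$, $d_{DA}=-2\Omega^2y_0Z\chi_0$ and $d_{DG}=\Omega^2y_sZ\chi_0$. Since $Z^2\chi_0^2W_0=\chi_0-\chi_1$, Eqs. (12) and (20) give

$$
\Delta J_{uu}=\frac{2\Omega^2E_r}N\,\mathrm{Im}(\chi_1-\chi_0),\qquad
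\Delta U(t)=-2\varphi\,\Omega^2y_0y_s\,[\psi_1(t)-\psi_0(t)], \tag{37}
$$

where the relaxation functions are defined by $\mathcal L[\psi_i]=(1-\Omega^2\chi_i)/s$. Together with Eq. (18), these expressions determine the quantum-mechanical NE-FGR rate for every $N$, temperature, friction, loss rate and Rabi splitting.

The mean gap is

$$
\langle U\rangle_t=\omega_{DA}-E_r-2\Omega^2y_0y_s\,\psi(t),\qquad
\psi=(1-\varphi)\psi_0+\varphi\,\psi_1. \tag{38}
$$

At resonance ($\omega_p=\Omega$) and with negligible damping, $\psi_0=\cos\Omega t$. The poles of $\chi_1$ lie at frequencies $\bar\omega\pm\Omega_R/2$, with $\bar\omega=\sqrt{\Omega^2+\Omega_R^2/4}$, and

$$
\psi_1(t)=\cos\bar\omega t\,\cos\frac{\Omega_Rt}2+\frac{\Omega_R}{2\bar\omega}\sin\bar\omega t\,\sin\frac{\Omega_Rt}2. \tag{39}
$$

Several observations follow from Eqs. (36)–(39):

- **Fluctuations and relaxation scale differently.** The cavity changes the gap fluctuations by an amount proportional to $1/N$, and the mean gap by an amount proportional to $\varphi$. The two scales coincide when only one molecule is excited.
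- **The Marcus plateau is unchanged.** Here $E_r^p=0$, so within IMT the entire cavity effect lies in the transient.
- **The cavity initially slows the relaxation.** At large $s$, $\chi_0-\chi_1\simeq\Omega_R^2/s^4$. Hence $\psi_1-\psi_0\simeq\Omega^2\Omega_R^2t^4/24$ at short times, for any detuning and loss rate.
- **The transient rate can change exponentially.** Suppose that photoexcitation places the system at the crossing point, so that $\langle U\rangle_0=0$. Equation (23) gives $k^{\rm IMT}\propto\exp[-\beta E_a(1-\psi)^2]$, with $E_a=(\omega_{DA}-E_r)^2/4E_r$. At resonance, with weak damping and $\Omega_R\ll\Omega$, the vibrational recurrence nearest $t=2\pi/\Omega_R$ has $\psi_0\approx1$ and $\psi_1\approx-1$. The cavity suppresses the rate at that time by approximately $\exp(-4\varphi^2\beta E_a)$, independently of $N$.

## V. Summary and concluding remarks

We have shown that cavity-modified NE-FGR rates can be obtained from cavity-free inputs without assuming nuclear-photonic separability. Equation (18) includes permanent dipoles, the dipole self-energy and linear nuclear-photonic coupling to all orders, for any number of states and any multimode or lossy cavity. Equation (29) extends the use of cavity-free inputs to general anharmonic PESs and dipole surfaces at the LSC level.

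The extension also reveals an effect that is absent from Refs. 6 and 8. Photoexcitation changes the polarization of the sample and launches a field that modulates the CT rate. In an oriented ensemble, this modulation depends on the density of excited molecules and remains finite in the macroscopic limit.

Several limitations remain. The rates are of second order in the electronic couplings and transition dipoles, so they do not describe electronic strong coupling on the CT transition. Equation (18) requires the dipole-carrying coordinates to be harmonic and decoupled from the anharmonic ones, with state-independent frequencies and dipole derivatives. Equation (29) removes those requirements, but inherits the errors of the LSC calculation that it reproduces and becomes costly at strong coupling. The ensemble results omit direct intermolecular interactions, and the bound in Eq. (33) was proved only for $\mu_{DA}=0$. Testing Eq. (29) in an all-atom simulation and including the field generated by the CT products are natural next steps.
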